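# The weak Freese–Nation property of all ccc complete Boolean algebras does not imply CH

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is consistent, with the continuum of any prescribed size, that a complete Boolean algebra has the weak Freese–Nation property if and only if it is ccc. This answers a problem of Fuchino, Geschke, Shelah and Soukup negatively. The result extends to complete lattices, and to the κ-Freese–Nation property for any given regular uncountable κ. We also prove in ZFC that if all ccc complete Boolean algebras have the weak Freese–Nation property, then a form of the stick principle holds.

## 1. Introduction

Throughout, κ is a regular uncountable cardinal. A partial order $L$ has the **κ-Freese–Nation property** (κ-FN) if there is a map $f:L\to[L]^{<\kappa}$ such that whenever $x\le y$, some $z\in f(x)\cap f(y)$ satisfies $x\le z\le y$. The $\aleph_1$-FN is the **weak Freese–Nation property** (WFN).

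### Previous results

Fuchino, Koppelberg and Shelah [5, Theorem 6.2] showed that a complete Boolean algebra with the κ-FN is κ-cc, and that no infinite complete Boolean algebra has the WFN if $\mathfrak b\ge\aleph_2$. The positive part of their theorem says that, if $2^{<\kappa}=\kappa$, then every κ-cc complete Boolean algebra has the κ-FN.

This last assertion holds as stated for algebras of size less than $\kappa^{+\omega}$. Fuchino and Soukup [7] proved it for all algebras under additional square and cardinal-arithmetic hypotheses at singular cardinals. Fuchino, Geschke, Shelah and Soukup [3] showed, from a supercompact cardinal, that some additional hypothesis is needed.

When CH fails, the WFN has been obtained for special classes of complete algebras:

- After adding Cohen reals to a suitable model of CH, it holds for the "tame" ccc complete algebras. These include $\mathcal P(\omega)$, the Cohen algebras and the measure algebra [5, 7].
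- Under weak square and cardinal-arithmetic hypotheses, it passes from $\mathcal P(\omega)$ to the Cohen and measure algebras of all sizes [3].
- Geschke [8] obtained it for $\mathcal P(\omega)$ using the pseudo-product of Cohen forcings of Fuchino, Shelah and Soukup [6].

On the other hand, every extension by at least $\aleph_2$ Cohen reals contains a ccc complete Boolean algebra without the WFN [3]. This refutes Theorem 6.3(a) of the arXiv version of [5]. It led to the following question, which to my knowledge has remained open.

> **Problem** ([3, Problem 2]). Does CH follow from the assumption that every ccc complete Boolean algebra has the WFN?

### New results

Call a partial order **κ-short** if it has no strictly increasing and no strictly decreasing sequence of length κ. Every κ-cc Boolean algebra is κ-short. Our assumption on the ground model is:

> **Hyp(κ):** $\kappa^{<\kappa}=\kappa$, and every cardinal $\mu>\kappa$ with $\operatorname{cf}\mu<\kappa$ satisfies $\mu^{<\kappa}=\mu^+$ and $\square_\mu$.

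This holds for every κ in the constructible universe, where GCH and all $\square_\mu$ hold [9].

**Theorem A.** *Assume Hyp(κ), and let λ be an infinite cardinal with $\lambda^{\aleph_0}=\lambda$. There is a cofinality-preserving forcing extension in which $2^{\aleph_0}=\lambda$ and every κ-short complete lattice has the κ-FN. In this extension a complete Boolean algebra has the κ-FN if and only if it is κ-cc.*

There is no restriction on the size of the lattice or on the form of its name.

**Corollary B.**

(a) *For every cardinal λ of uncountable cofinality in the constructible universe, there is a cofinality-preserving extension of that universe in which $2^{\aleph_0}=\lambda$, Martin's axiom for countable posets holds, and every ccc complete Boolean algebra has the WFN. So the Problem has a negative answer.*

(b) *It is relatively consistent with ZFC that $2^{\aleph_0}=\aleph_2$ and that, for all regular uncountable κ simultaneously, a complete Boolean algebra has the κ-FN if and only if it is κ-cc.*

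Our second theorem gives a necessary condition. A **block family** is a countably infinite family of pairwise disjoint nonempty finite sets of bounded size. Consider the principle

> $\mathrm{stick}_{\rm fin}$: there is a collection of at most $\aleph_1$ block families on $\omega_1$ such that every uncountable $S\subseteq\omega_1$ meets every member of one of these families.

Restricting to families of singletons gives the usual stick principle of [1].

**Theorem C (ZFC).**

(a) *If every ccc complete Boolean algebra of density at most $\aleph_2$ has the WFN, then $\mathrm{stick}_{\rm fin}$ holds. In particular, $\mathrm{MA}_{\aleph_1}(\mathrm{Fn}(\omega_1,2))$ implies that some ccc complete Boolean algebra fails the WFN.*

(b) *If every $\aleph_1$-short complete lattice has the WFN, then stick holds.*

Since $\mathrm{MA}_{\aleph_1}(\mathrm{Fn}(\omega_1,2))$ holds after adding at least $\aleph_2$ Cohen reals, part (a) generalizes the Cohen-model counterexample of [3]. It also shows that, for $\lambda>\aleph_1$, the form of Martin's axiom in Corollary B(a) cannot be extended to $\mathrm{Fn}(\omega_1,2)$.

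The forcing for Theorem A is the pseudo-product of [6]. The new ingredient is Proposition 3.1. Its proof uses the fact that this forcing adds a generic filter for its own pure extension order. Along that filter, monotone maps into a κ-short lattice must stabilize.

In Sections 2–4, **small** means of cardinality less than κ.

## 2. The forcing

Assume $\kappa^{<\kappa}=\kappa$ in the ground model $V$. Let $T$ be the set of nonempty finite sequences of natural numbers. For a set $X$ of ordinals, let $P(X)$ consist of all functions from a small subset of $X$ into $T$. Put $q\le p$ if

- $\operatorname{dom}p\subseteq\operatorname{dom}q$;
- $p(\xi)\subseteq q(\xi)$ for all $\xi\in\operatorname{dom}p$;
- $p(\xi)=q(\xi)$ for all but finitely many $\xi\in\operatorname{dom}p$.

These posets are always computed in $V$. For disjoint $X,Z$ we have $P(X\cup Z)\cong P(X)\times P(Z)$.

Call $q$ a **pure extension** of $p$ if $q\supseteq p$ as functions. In $V$, the union of a small $\subseteq$-chain of conditions is a condition.

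A **modification** of a $T$-valued function $h$ is a finite $T$-valued function $s$ with $\operatorname{dom}s\subseteq\operatorname{dom}h$ and $h(\xi)\subseteq s(\xi)$ for all $\xi\in\operatorname{dom}s$. Write $h[s]$ for the result of overwriting $h$ by $s$. A condition has fewer than κ modifications. The following facts are immediate.

**(P1)** If $q\supseteq p$ and $s$ is a modification of $p$, then $q[s]$ is the greatest lower bound of $q$ and $p[s]$.

**(P2)** Every $r\le p$ has the form $q[s]$, where $q\supseteq p$ and $s$ is a modification of $p$.

For $G$ generic on $P(X)$, put $c_\xi=\bigcup\{p(\xi):p\in G,\ \xi\in\operatorname{dom}p\}$. By density, the $c_\xi$ are distinct elements of $\omega^\omega$.

The next lemma collects preservation properties of the kind proved in [6].

**Lemma 2.1.** *Let $G$ be generic on $P(X)$.*

(a) *$P(X)$ is $\kappa^+$-cc.*

(b) *In $V$, let $p\in P(X)$, let $\rho<\kappa$, and let $D_\alpha$ $(\alpha<\rho)$ be dense open sets. There are $q\supseteq p$ and countable sets $E_\alpha$ of modifications of $q$ such that each $\{q[s]:s\in E_\alpha\}$ is contained in $D_\alpha$ and is predense below $q$.*

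(c) *$P(X)$ preserves cofinalities.*

(d) *Let $Z\in V$ and let $\varphi:[Z]^{<\omega}\to[Z]^{<\kappa}$ be a function in $V[G]$. There is a small $d\subseteq Z$ in $V$ with $\varphi(u)\subseteq d$ for all finite $u\subseteq d$. In particular, every small subset of $Z$ in $V[G]$ is covered by a small set in $V$.*

(e) *If $|X|=\lambda=\lambda^{\aleph_0}$ is infinite, then $2^{\aleph_0}=\lambda$ in $V[G]$.*

*Proof.* (a) By the Δ-system lemma and $\kappa^{<\kappa}=\kappa$, among any $\kappa^+$ conditions there are two that agree on their common domain. Their union extends both.

(b) First consider one dense open set $D$. Build a continuous $\subseteq$-increasing sequence of conditions $p_i$, starting with $p_0=p$, together with modifications $s_i$ of $p_i$. At stage $i<\omega_1$, stop if $\{p_i[s_j]:j<i\}$ is predense below $p_i$. Otherwise choose $r\le p_i$ in $D$ incompatible with all these conditions, and write $r=p_{i+1}[s_i]$ using (P2).

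For $j<i$, the functions $s_i$ and $s_j$ have incomparable values at some common coordinate. Otherwise their coordinatewise union $t$ would give a common extension $p_{i+1}[t]$ of $r$ and $p_i[s_j]$. Since $T$ is countable, the Δ-system lemma shows that there is no uncountable sequence of such finite functions. So the construction stops at a countable stage $i$. Then $q=p_i$ and $E=\{s_j:j<i\}$ work for $D$.

By (P1), the same $E$ works for every pure extension of $q$. We can therefore treat the sets $D_\alpha$ successively, taking unions at limits.

(c) By (b), for every function $g:\rho\to\mathrm{Ord}$ in $V[G]$ with $\rho<\kappa$, there is a sequence $\langle F_\alpha:\alpha<\rho\rangle\in V$ of countable sets with $g(\alpha)\in F_\alpha$. Hence regular cardinals at most κ remain regular. Larger ones remain regular by (a).

(d) By (a), there is $\Phi:[Z]^{<\omega}\to[Z]^{\le\kappa}$ in $V$ with $\varphi(u)\subseteq\Phi(u)$ for all $u$. In $V$, take $Y\subseteq Z$ of size at most κ closed under Φ, and write it as a continuous increasing union of small sets $Y_\alpha$ $(\alpha<\kappa)$. Since κ is regular and uncountable in $V[G]$, some $Y_\alpha$ is closed under φ. For the last assertion, take φ constant.

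(e) Let $x=\dot x^G\subseteq\omega$. By density there are $q\in G$ and $\langle E_n:n<\omega\rangle\in V$ as in (b), for the sets of conditions deciding "$n\in\dot x$". Put $E'_n=\{s\in E_n:q[s]\Vdash n\in\dot x\}$. Then
$$n\in x\iff \exists s\in E'_n\ \forall\xi\in\operatorname{dom}s\ \ s(\xi)\subseteq c_\xi .$$
In $V$ there are only $\lambda^{\aleph_0}=\lambda$ possible sequences $\langle E'_n:n<\omega\rangle$. So $2^{\aleph_0}\le\lambda$, and the $c_\xi$ give the reverse inequality. ∎

## 3. The main step

For a subset $A$ of a partial order $L$, write $A\le_\kappa L$ if for every $b\in L$ the set $\{x\in A:x\le b\}$ has a small cofinal subset and the set $\{x\in A:x\ge b\}$ has a small coinitial subset.

In this section and the next, λ is any cardinal, possibly $0$, and $G$ is generic on $P=P(\lambda)$. Fix a κ-short complete lattice $L\in V[G]$. We may assume that its underlying set is an ordinal θ. Denote its order by $\sqsubseteq$, and fix a name $\dot\sqsubseteq$ for this order.

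In $V$, fix a sufficiently large regular χ and a well-order $\lhd$ of $H(\chi)$. Call $M\in V$ **closed** if, in $V$,
$$M\prec(H(\chi),\in,\lhd),\qquad \kappa\cup\{\kappa,\lambda,\theta,P,\dot\sqsubseteq\}\subseteq M,\qquad [M]^{<\kappa}\subseteq M .$$
A closed set contains as a subset each of its elements of size at most κ. In particular this applies to antichains of $P$.

**Proposition 3.1.** *If $M$ is closed, then $L\cap M\le_\kappa L$ in $V[G]$.*

*Proof.* Put
$$A=\theta\cap M,\qquad X=\lambda\cap M,\qquad Z=\lambda\setminus X,\qquad Q=P(Z).$$
Closure of $M$ gives $P\cap M=P(X)$. Let $G_X=G\cap P(X)$, $G_Z=G\cap Q$ and $W=V[G_X]$. By the product lemma, $G_Z$ is $Q$-generic over $W$.

For $x,y\in A$, the model $M$ contains a maximal antichain of conditions deciding "$x\mathrel{\dot\sqsubseteq}y$". This antichain lies in $P(X)$. Thus $x\sqsubseteq y$ if and only if some member of $G_X$ forces it, and so $(A,\sqsubseteq)\in W$.

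**Step 1. If $Y\subseteq A$ and $Y\in W$, then $\sup_L Y\in A$.**

Suppose first that $Y$ is small. Take $\rho<\kappa$ and a $P(X)$-name $\dot g$ for a function $\rho\to A$ whose range in $W$ is $Y$. By Lemma 2.1(b) and density, there are $q\in G_X$ and a sequence $\langle F_\alpha:\alpha<\rho\rangle\in V$ of countable subsets of $P(X)$, where $F_\alpha$ is predense below $q$ and its members decide $\dot g(\alpha)$. The name
$$\dot Y=\{(\check x,r):\alpha<\rho,\ r\in F_\alpha,\ x\in A,\ r\Vdash\dot g(\alpha)=\check x\}$$
evaluates to $Y$. It is a small subset of $M$ in $V$, so $\dot Y\in M$.

By elementarity, $M$ contains a maximal antichain of conditions each of which either decides the $\dot\sqsubseteq$-supremum of $\dot Y$ or forces that it is undefined. This antichain is a subset of $M$, and the values decided by its members lie in $M$. Hence $\sup_LY\in A$.

So each small subset of $A$ in $W$ has a supremum in $A$, which is also its supremum in $L$. Now let $Y\in W$ be any subset of $A$. Working in $W$, choose $y_\alpha\in Y$ with $y_\alpha\not\sqsubseteq\sup\{y_\beta:\beta<\alpha\}$ for as long as possible. Since $L$ is κ-short, this stops before stage κ. The supremum of the chosen elements is then $\sup_LY$. This completes Step 1.

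**Step 2. A monotone map in $W$.**

Fix $b\in L$. We shall find a small cofinal subset of $\{x\in A:x\sqsubseteq b\}$. The other half of the proposition follows by reversing the order.

For $q\in Q$ define
$$a(q)=\sup\{x\in A:\exists p\in G_X\ \ p\cup q\Vdash_P x\mathrel{\dot\sqsubseteq}b\},$$
where the forcing relation is that of $V$. By Step 1, the supremum is the same in $A$ and in $L$, and the function $a:Q\to A$ belongs to $W$. It has these properties:

1. If $r\le q$, then $a(q)\sqsubseteq a(r)$.
2. If $q\in G_Z$, then $a(q)\sqsubseteq b$.
3. If $x\in A$ and $x\sqsubseteq b$, then $x\sqsubseteq a(q)$ for some $q\in G_Z$.

For a modification $s$ of $q$, say that $q$ is **$s$-stable** if $a(r[s])=a(q[s])$ for all $r\supseteq q$ in $Q$. Pure extensions of an $s$-stable condition are $s$-stable. Say that $q$ is **stable** if it is $s$-stable for every modification $s$ of $q$. The set of stable conditions belongs to $W$.

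**Step 3. The stable conditions are dense in $Q$.**

This assertion is absolute between $W$ and $V[G]$, so we may prove it in $V[G]$. Fix $q_0\in Q$ and put $R=\{q\in Q:q\supseteq q_0\}$. Fix a bijection $e:\omega\to T$ in $V$, and define $h:Z\to T$ by
$$h(\xi)=\begin{cases}q_0(\xi)&\text{if }\xi\in\operatorname{dom}q_0,\\ e(c_\xi(0))&\text{otherwise.}\end{cases}$$
Let $K=\{q\in R:q\subseteq h\}$. We claim:

**(K1)** If $d\in V$ is small and $\operatorname{dom}q_0\subseteq d\subseteq Z$, then $h{\restriction}d\in K$. Every small subfamily of $K$ in $V[G]$ has a common pure extension in $K$.

**(K2)** If $D\in W$, $D\subseteq R$, and every member of $R$ has a pure extension in $D$, then $K\cap D\ne\emptyset$.

To see this, define $\pi:Q\to R$ in $V$ by
$$\pi(r)=q_0\cup\{(\xi,e(r(\xi)(0))):\xi\in\operatorname{dom}r\setminus\operatorname{dom}q_0\}.$$
If $r\in G_Z$, then $\pi(r)\in K$. For $d$ as in (K1), some $r\in G_Z$ has $d\subseteq\operatorname{dom}r$, so $h{\restriction}d=\pi(r){\restriction}d\in K$. The second part of (K1) now follows from Lemma 2.1(d).

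For (K2), take any $r\in Q$ and choose $q\in D$ with $q\supseteq\pi(r)$. Put
$$r'=r\cup\{(\xi,\langle e^{-1}(q(\xi))\rangle):\xi\in\operatorname{dom}q\setminus\operatorname{dom}\pi(r)\}.$$
Then $r'\le r$ and $\pi(r')=q$. Thus $\pi^{-1}[D]\in W$ is dense in $Q$. It meets $G_Z$, which proves (K2).

Next we show that for each modification $s$ of $h$ there is an $s$-stable condition $q_s\in K$. Consider the set
$$\{a(q[s]):q\in K,\ \operatorname{dom}s\subseteq\operatorname{dom}q\}.$$
By (K1), (P1) and monotonicity, every small subset of this set has an upper bound in it. If it had no largest element, it would contain a strictly increasing κ-sequence. So it has a largest element $m=a(q_1[s])$, with $q_1\in K$.

Let $D$ consist of those $q\in R$ that satisfy one of the following:

- (i) $q$ and $q_1$ disagree at a common coordinate;
- (ii) $q\supseteq q_1$ and $a(q[s])\ne m$;
- (iii) $q\supseteq q_1$ and $q$ is $s$-stable.

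Then $D\in W$. If $q\in R$ fails (i), then $q\cup q_1$ either has a pure extension satisfying (ii) or itself satisfies (iii). So (K2) gives $q_s\in K\cap D$. No member of $K$ satisfies (i), and none satisfies (ii), by monotonicity and the maximality of $m$. Hence $q_s$ is $s$-stable.

For finite $u\subseteq Z$ let
$$\varphi(u)=\operatorname{dom}q_0\cup\bigcup\{\operatorname{dom}q_s: s\text{ is a modification of }h\text{ with domain }u\}.$$
This is a countable union of small sets, so it is small. By Lemma 2.1(d), take a small $d\in V$ closed under φ. Then $q=h{\restriction}d$ is a pure extension of $q_0$ by (K1). If $s$ is a modification of $q$, then $\operatorname{dom}q_s\subseteq d$. So $q\supseteq q_s$, and $q$ is $s$-stable. Thus $q$ is stable, which completes Step 3.

**Step 4. Conclusion.**

By genericity over $W$, choose a stable $q\in G_Z$. The set
$$C=\{a(q[s]):s\text{ is a modification of }q\text{ and }q[s]\in G_Z\}$$
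is a small subset of $\{x\in A:x\sqsubseteq b\}$. Given $x\in A$ with $x\sqsubseteq b$, choose $r\in G_Z$ with $r\le q$ and $x\sqsubseteq a(r)$. By (P2), $r=q'[s]$ for some $q'\supseteq q$ and some modification $s$ of $q$. Since $r\le q[s]$, we have $q[s]\in G_Z$. Stability gives
$$x\sqsubseteq a(q'[s])=a(q[s])\in C.$$
So $C$ is cofinal. ∎

## 4. Proofs of Theorem A and Corollary B

We use the following facts from [5, §2], and include their proofs.

**Lemma 4.1.** *Let $L$ be any partial order.*

(a) *If $|L|\le\kappa$, then $L$ has the κ-FN.*

(b) *A union of fewer than κ sets that are $\le_\kappa L$ is itself $\le_\kappa L$.*

(c) *Let $\langle A_\alpha:\alpha<\delta\rangle$ be an increasing sequence of sets $A_\alpha\le_\kappa L$, each with the κ-FN. Suppose that $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ whenever $\alpha<\delta$ and $\operatorname{cf}\alpha\ge\kappa$. Then $\bigcup_{\alpha<\delta}A_\alpha$ has the κ-FN.*

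*Proof.* For (a), well-order $L$ in type at most κ, and let $f(x)$ consist of $x$ and its predecessors. Part (b) follows from the regularity of κ.

For (c), put $A_{<\alpha}=\bigcup_{\beta<\alpha}A_\beta$. By (b) and the continuity assumption, $A_{<\alpha}\le_\kappa L$ for all $\alpha<\delta$. Let $f_\alpha$ witness the κ-FN of $A_\alpha$. Say that $x$ has rank α if $x\in A_\alpha\setminus A_{<\alpha}$. For such $x$, choose a small $u(x)\subseteq A_{<\alpha}$ that contains a cofinal subset of the part of $A_{<\alpha}$ below $x$ and a coinitial subset of the part above $x$. Define recursively
$$f(x)=f_\alpha(x)\cup\bigcup_{y\in u(x)}f(y).$$
These sets are small.

We find an interpolant for $x\le y$ by induction on the larger rank. If both ranks are α, use $f_\alpha$. If $x$ has smaller rank, choose $y'\in u(y)$ with $x\le y'\le y$. By induction there is an interpolant for $x\le y'$ in $f(x)\cap f(y')\subseteq f(x)\cap f(y)$. The remaining case is symmetric. ∎

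Return to the setting of Section 3. Case 2 of the next proof is the Jensen-matrix method of [2] and [7].

**Proposition 4.2.** *If Hyp(κ) holds in $V$, then $L$ has the κ-FN in $V[G]$.*

*Proof.* All closures and all cardinal arithmetic below are computed in $V$. An induction using Hyp(κ) shows that, for cardinals $\rho\ge\kappa$,
$$\rho^{<\kappa}=\rho\ \text{ if }\operatorname{cf}\rho\ge\kappa,\qquad \rho^{<\kappa}=\rho^+\ \text{ otherwise.}\tag{1}$$

Because of the definable Skolem functions, each $Y\subseteq H(\chi)$ has a least closed superset $\operatorname{cl}(Y)$. It satisfies
$$|\operatorname{cl}(Y)|\le(|Y|+\kappa)^{<\kappa},\qquad \operatorname{cl}(Y)=\bigcup\{\operatorname{cl}(y):y\in[Y]^{<\kappa}\}.\tag{2}$$
The bound follows by closing off in κ steps. The equality holds because the union on the right is closed.

We prove by induction on $\nu=|M|$ that $L\cap M$ has the κ-FN for every closed $M$. Taking $M=H(\chi)^V$ then gives the proposition.

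If $\nu=\kappa$, use Lemma 4.1(a). Suppose $\nu>\kappa$. Since $M$ is closed, $\nu^{<\kappa}=\nu$. Enumerate $M=\{m_\xi:\xi<\nu\}$ in $V$, and for $Y\subseteq\nu$ write $M(Y)=\operatorname{cl}(\{m_\xi:\xi\in Y\})\subseteq M$.

*Case 1: $\rho^{<\kappa}<\nu$ for all cardinals $\rho<\nu$.* The closed sets $M(\alpha)$, $\alpha<\nu$, have size less than ν and union $M$. By (2), they form a chain that is continuous at cofinalities at least κ. Apply the induction hypothesis, Proposition 3.1 and Lemma 4.1(c) to the sets $L\cap M(\alpha)$.

*Case 2: otherwise.* By (1), $\nu=\mu^+$ for some $\mu>\kappa$ with $\sigma=\operatorname{cf}\mu<\kappa$. Choose increasing infinite cardinals $\mu_i<\mu$ $(i<\sigma)$ with supremum μ.

By $\square_\mu$ and the singularity of μ, there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\nu$, of order type less than μ, such that $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$. For $0<\beta<\nu$ choose a surjection $e_\beta:\mu\to\beta$, with $e_\beta[\operatorname{otp}C_\beta]=C_\beta$ when β is a limit.

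For limit $\alpha<\nu$ and $i<\sigma$, let $Y_{\alpha,i}$ be the closure of $C_\alpha$ under the operations $\beta\mapsto e_\beta(\eta)$, $\eta<\mu_i$. These sets have the following properties.

- They have size less than μ, increase with $i$, and satisfy $\bigcup_{i<\sigma}Y_{\alpha,i}=\alpha$.
- If $\beta<\alpha$ are limits and $i<\sigma$, then $Y_{\beta,i}\subseteq Y_{\alpha,j}$ for some $j$. Indeed, take $j\ge i$ with $\beta\in Y_{\alpha,j}$ and $\operatorname{otp}C_\beta\le\mu_j$.
- If $\operatorname{cf}\alpha\ge\kappa$, each small subset of $Y_{\alpha,i}$ lies in $Y_{\beta,i}$ for some limit $\beta<\alpha$. Indeed, it lies in the closure of $C_\alpha\cap\beta=C_\beta$ for a large enough limit point β of $C_\alpha$.

By (1) and (2), each $M(Y_{\alpha,i})$ has size less than μ. By the induction hypothesis, Proposition 3.1 and Lemma 4.1(b),(c), the set
$$A_\alpha=\bigcup_{i<\sigma}\bigl(L\cap M(Y_{\alpha,i})\bigr)$$
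has the κ-FN and satisfies $A_\alpha\le_\kappa L$. The three properties above, together with (2), show that the sets $A_\alpha$ increase, are continuous at cofinalities at least κ, and have union $L\cap M$. Apply Lemma 4.1(c) along the increasing enumeration of the limit ordinals below ν. ∎

**Proof of Theorem A.** Force with $P(\lambda)$. Lemma 2.1 gives preservation of cofinalities and $2^{\aleph_0}=\lambda$. By Proposition 4.2, every κ-short complete lattice has the κ-FN, and hence so does every κ-cc complete Boolean algebra. Conversely, every complete Boolean algebra with the κ-FN is κ-cc, in ZFC [5, Theorem 6.2(b)]. ∎

**Remark.** If $|L|<\kappa^{+\omega}$, it suffices to run the induction up to $\operatorname{cl}(\theta)$, and only Case 1 occurs. For such lattices the ground model need only satisfy $\kappa^{<\kappa}=\kappa$.

**Proof of Corollary B.** Let $V$ be the constructible universe, and force with $P(\lambda)$ defined for $\kappa=\aleph_1$.

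(a) GCH gives $\lambda^{\aleph_0}=\lambda$, so only Martin's axiom for countable posets remains to be checked. We may assume $\lambda>\aleph_1$. By the $\aleph_2$-cc, a partial order on ω together with fewer than λ dense sets belongs to $V[G\cap P(X)]$ for some $X\in V$ of size less than λ. For $\xi\in\lambda\setminus X$, the real $c_\xi$ is Cohen over this model, and so yields a filter meeting those sets.

(b) Take $\lambda=\aleph_2$. Theorem A covers $\kappa=\aleph_1$. The forcing has size $\aleph_2$ and is $\aleph_2$-cc. Counting names gives $(\mu^\rho)^{V[G]}\le(\mu^{\rho\cdot\aleph_1})^V$ for $\mu\ge\aleph_2$. Square sequences are preserved because cardinals are. Hence Hyp(κ) holds in $V[G]$ for every regular $\kappa\ge\aleph_2$. For these κ, apply Proposition 4.2 with ground model $V[G]$ and the trivial forcing $P(0)$. ∎

## 5. Proof of Theorem C

The algebra $\mathcal P(\omega)$ is complete, ccc and of countable density. Under the hypothesis of either part of Theorem C it therefore has the WFN. We use this to construct a ladder system on $\omega_2$. The interpolation argument is related to the way Cohen-like properties are derived from the WFN of $\mathcal P(\omega)$ in [4].

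Given sets $S_\alpha$ and a finite set $J$ of indices, write $S_J=\bigcup_{\alpha\in J}S_\alpha$.

**Lemma 5.1.** *Suppose that $\mathcal P(\omega)$ has the WFN and $\mathrm{stick}_{\rm fin}$ fails. There are a stationary $E\subseteq\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$ and cofinal sets $S_\alpha\subseteq\alpha$ of order type $\omega_1$, for $\alpha\in E$, such that:*

> $(\dagger)$ *If $\mathcal I$ is a block family on $\omega_2$ and $\mathcal J$ is a family of pairwise disjoint finite subsets of $E$, then for all but countably many $J\in\mathcal J$, infinitely many members of $\mathcal I$ are disjoint from $S_J$.*

*If $\mathcal P(\omega)$ has the WFN and stick fails, the same holds with $\mathcal I$ restricted to families of singletons.*

*Proof.* For the second assertion, read "block family" as "block family of singletons" throughout this proof.

If $U'\subseteq U$, then $[U']^{\le\omega}\le_{\aleph_1}[U]^{\le\omega}$ under inclusion. Indeed, the largest element below $x$ is $x\cap U'$, and the set of elements above $x$ is either empty or has least element $x$. Starting from $\mathcal P(\omega)$, two applications of Lemma 4.1(c) give the WFN for $[\omega_1]^{\le\omega}$ and then for $[\omega_2]^{\le\omega}$. So we may fix a WFN map $f$ on $[U]^{\le\omega}$, where $U=[\omega_2]^{<\omega}$.

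Take a continuous increasing chain $\langle N_\alpha:\alpha<\omega_2\rangle$ of elementary submodels of a large $H(\chi)$, each of size $\aleph_1$, with $\omega_1\cup\{f\}\subseteq N_0$ and $N_\alpha\in N_{\alpha+1}$. The set
$$E=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1,\ N_\alpha\cap\omega_2=\alpha\}$$
is stationary. For $\alpha\in E$ there is a cofinal $S_\alpha\subseteq\alpha$ of type $\omega_1$ such that
$$\text{every block family on }\omega_2\text{ belonging to }N_\alpha\text{ has a member disjoint from }S_\alpha.\tag{3}$$
To see this, fix a cofinal $C\subseteq\alpha$ of type $\omega_1$. Consider the block families in $N_\alpha$ all of whose members meet $C$. Their traces on $C$ form at most $\aleph_1$ block families. Since the principle fails, some uncountable subset of $C$ misses a member of each, and this subset satisfies (3). By elementarity we may choose $S_\alpha\in N_{\alpha+1}$.

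It suffices to prove $(\dagger)$ when all members of $\mathcal J$ have the same size $k$. We use induction on $k$, the case $k=0$ being trivial. Suppose that $(\dagger)$ fails for $k>0$. Pass to an uncountable subfamily of $\mathcal J$ and delete finitely many members of $\mathcal I$, so that
$$I\cap S_J\ne\emptyset\qquad\text{for all }I\in\mathcal I,\ J\in\mathcal J.\tag{4}$$
The countable set $\bigcup\mathcal I$ of ordinals has only countably many initial segments. So we may also assume that $(\bigcup\mathcal I)\cap\max J$ is the same set $Z$ for all $J\in\mathcal J$. Replace each $I$ by $I\cap Z$. Since $S_J\subseteq\max J$, this preserves (4), and $\mathcal I$ remains a block family. Now $\bigcup\mathcal I\subseteq\max J$ for every $J\in\mathcal J$.

Fix $J\in\mathcal J$ and let $\beta=\max J$. The model $N_{\beta+1}$ contains all countable ordinals and a bijection $\omega_1\to[\beta]^{<\omega}$. Hence it contains a countable $w\subseteq U$ with $\mathcal I\subseteq w$. Put
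$$w_J=\{I\in w:I\cap S_J\ne\emptyset\}\in N_{\beta+1}.$$
By (4), $\mathcal I\subseteq w_J$. Choose $y_J\in f(\mathcal I)\cap f(w_J)$ with $\mathcal I\subseteq y_J\subseteq w_J$. Then $y_J\in N_{\beta+1}$. Since $f(\mathcal I)$ is countable, we may assume that $y_J=y$ for all $J$ in the uncountable family $\mathcal J$.

By the induction hypothesis, for all but countably many $J\in\mathcal J$, infinitely many members of $\mathcal I$ miss $S_{J\setminus\{\max J\}}$. Choose two such sets $J',J$ with $\max J'<\beta=\max J$. Then $y=y_{J'}\in N_\beta$, and therefore
$$y'=\{I\in y:I\cap S_{J\setminus\{\beta\}}=\emptyset\}\in N_\beta .$$
The set $y'$ includes a block family. By elementarity it includes one that belongs to $N_\beta$. By (3), some $I\in y'$ misses $S_\beta$, and hence misses $S_J$. This contradicts $y\subseteq w_J$. ∎

The next lemma is essentially [3, Proposition 2.1]. The algebra used after it is also of the kind introduced in [3, §2].

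**Lemma 5.2.** *Let $E$ and the $S_\alpha$ be as in Lemma 5.1. Suppose that a partial order contains elements $x_\xi$ $(\xi<\omega_2)$ and $y_\alpha$ $(\alpha\in E)$ such that $x_\xi\le y_\alpha$ if and only if $\xi\in S_\alpha$. Then it fails the WFN.*

*Proof.* Suppose that $f$ is a WFN map. Let $g(z)$ be the least $\alpha\in E$ with $z\le y_\alpha$, when there is one. By stationarity, choose $\delta\in E$ such that $g(z)<\delta$ whenever $\xi<\delta$, $z\in f(x_\xi)$ and $g(z)$ is defined.

For each $\xi\in S_\delta$ choose an interpolant for $x_\xi\le y_\delta$ in $f(x_\xi)\cap f(y_\delta)$. Since $f(y_\delta)$ is countable, one element $z$ is chosen for cofinally many $\xi\in S_\delta$. Then $\alpha=g(z)<\delta$, and $x_\xi\le z\le y_\alpha$ for some $\xi>\alpha$. This contradicts $S_\alpha\subseteq\alpha$. ∎

**Proof of Theorem C(a).** Suppose that the hypothesis holds but $\mathrm{stick}_{\rm fin}$ fails. Take $E$ and the $S_\alpha$ from Lemma 5.1. Let
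$$R=\{(I,J)\in[\omega_2]^{<\omega}\times[E]^{<\omega}:I\cap S_J=\emptyset\},$$
ordered by coordinatewise reverse inclusion. Its Boolean completion $B$ has density at most $\aleph_2$.

Let $x_\xi\in B$ be the image of $(\{\xi\},\emptyset)$, and let $y_\alpha$ be the complement of the image of $(\emptyset,\{\alpha\})$. Then $x_\xi\le y_\alpha$ exactly when these two conditions are incompatible, that is, when $\xi\in S_\alpha$. By Lemma 5.2, $B$ fails the WFN. To reach a contradiction, we show that $R$ is ccc.

Consider conditions $(I_i,J_i)$, $i<\omega_1$. Two of them are compatible if and only if
$$I_i\cap S_{J_j}=\emptyset=I_j\cap S_{J_i}.\tag{5}$$
Thin out so that the $I_i$ and the $J_i$ each form a Δ-system. Deleting the roots does not affect (5), because each $(I_i,J_i)$ is a condition. We may thus assume that the $I_i$ are pairwise disjoint of a fixed size $m$, and that the $J_i$ are pairwise disjoint of a fixed size $k$. If $m=0$ or $k=0$, then (5) holds, so assume that both are positive.

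Thin out again so that, for each $l<m$, the $l$-th element of $I_i$ strictly increases with $i$. Let $\delta_l$ be the supremum of these elements. After discarding finitely many conditions, no $J_i$ contains any $\delta_l$.

For $\alpha\in\bigcup_iJ_i$, the set $S_\alpha$ meets only countably many $I_j$. Otherwise, for some $l$, it would contain the $l$-th element of uncountably many $I_j$. As $S_\alpha$ is cofinal in α and has type $\omega_1$, this would give $\alpha=\delta_l$.

Consequently, for all but countably many $j$, we have $I_j\cap S_{J_n}=\emptyset$ for every $n<\omega$. By $(\dagger)$, applied to $\{I_n:n<\omega\}$, there are such a $j\ge\omega$ and an $n<\omega$ with $I_n\cap S_{J_j}=\emptyset$. The $n$-th and $j$-th conditions are compatible. So $R$ is ccc, which proves the first assertion.

For the second, suppose that $\mathrm{MA}_{\aleph_1}(\mathrm{Fn}(\omega_1,2))$ holds, and let $\aleph_1$ block families on $\omega_1$ be given. Meeting $\aleph_1$ dense sets yields $g:\omega_1\to2$ that takes the value $1$ unboundedly often and vanishes on a member of each family. Then $g^{-1}\{1\}$ shows that these families do not witness $\mathrm{stick}_{\rm fin}$. ∎

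**Proof of Theorem C(b).** Suppose that the hypothesis holds but stick fails. Take the $S_\alpha$ from the singleton version of Lemma 5.1. Let $L$ consist of $\omega_2$ and all intersections of nonempty subfamilies of $\{S_\alpha:\alpha\in E\}$. Under inclusion this is a complete lattice. Let $x_\xi$ be its least member containing ξ, and let $y_\alpha=S_\alpha$. By Lemma 5.2, $L$ fails the WFN. To reach a contradiction, we show that $L$ is $\aleph_1$-short.

Distinct sets $S_\alpha$ have countable intersection. So the third term of any strictly decreasing sequence in $L$ is countable, and the sequence has countable length.

Suppose that $\langle z_i:i<\omega_1\rangle$ is strictly increasing in $L$. Choose $\xi_i\in z_{i+1}\setminus z_i$, and then $\alpha_i\in E$ with $z_i\subseteq S_{\alpha_i}$ and $\xi_i\notin S_{\alpha_i}$. For $i<j$ we have $\xi_i\in S_{\alpha_j}$. Thus the $\xi_i$ are distinct, the $\alpha_i$ are distinct, and $\{\xi_n:n<\omega\}\subseteq S_{\alpha_j}$ whenever $\omega\le j<\omega_1$. This contradicts $(\dagger)$. ∎
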